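\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[The optimal fractional Helly theorem for representable matroids]{Polynomial interpolation, $d$-Leray complexes, and the optimal fractional Helly theorem for representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai and Meshulam proved that if every basis of a matroid of rank $d+1$ is a face of a $d$-Leray complex, then some cocircuit is a face. For partition matroids, the optimal fractional form of this statement was recently obtained by McGinnis, in characteristic $0$.

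We prove the optimal fractional form for every matroid representable over the coefficient field, in any characteristic: if an $\alpha$ fraction of the bases are faces, then some face contains a $1-(1-\alpha)^{1/(d+1)}$ fraction of a cocircuit. This follows from an exact upper bound on the number of bases that are faces, valid in every rank greater than $d$. The main tool is a theorem on polynomial interpolation at the vertices of a hyperplane arrangement. For arbitrary matroids of rank $d+1$ we obtain bounds of the correct order both as $\alpha\to0$ and as $\alpha\to1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex on a finite set $V$ (we assume $\emptyset\in\Delta$, but allow elements of $V$ that are not vertices), let $\Bbbk$ be a field, and let $d\geq1$. We call $\Delta$ \emph{$d$-Leray over $\Bbbk$} if $\tilde H_i(\Delta[W];\Bbbk)=0$ whenever $i\geq d$ and $W\subseteq V$. This depends only on the characteristic of $\Bbbk$. The nerve of a finite family of convex sets in $\mathbb R^d$ is $d$-Leray over every field \cite{Wegner}, and many Helly-type theorems use no other property of convex sets.

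One example is the fractional Helly theorem of Katchalski and Liu \cite{KL}. Its optimal constant was found by Eckhoff \cite{Eckhoff} and Kalai \cite{Kalai}; for the extension to Leray complexes, see \cite{AKMM} and \cite[Section 4]{BGT}.

\begin{theorem}[Optimal fractional Helly theorem]\label{thm:frac}
If $\Delta$ is $d$-Leray and at least an $\alpha$ fraction of the $(d+1)$-subsets of $V$ are faces, then some face has at least $(1-(1-\alpha)^{1/(d+1)})|V|$ elements.
\end{theorem}

A colorful version was introduced by B\'ar\'any, Fodor, Montejano, Oliveros and P\'or \cite{BFMOP}. Kim \cite{Kim} conjectured its optimal form, which Bulavka, Goodarzi and Tancer \cite{BGT} proved for $d$-collapsible complexes; another proof is in \cite{CCKK}. The extension to $d$-Leray complexes was conjectured in \cite{BGT} and proved by McGinnis with multi-graded generic initial ideals.

\begin{theorem}[McGinnis \cite{McGinnis}]\label{thm:McG}
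Let $\Delta$ be $d$-Leray over $\mathbb Q$ on $V=V_1\sqcup\dots\sqcup V_{d+1}$, and suppose that every face has at most $r_j\leq|V_j|$ elements in $V_j$. Then the number of faces with exactly one element in each $V_j$ is at most
\[
\prod_j|V_j|-\prod_j(|V_j|-r_j).
\]
Hence, if at least $\alpha\prod_j|V_j|$ such faces exist, then some face contains at least a $1-(1-\alpha)^{1/(d+1)}$ fraction of some $V_j$.
\end{theorem}

For $\alpha=1$ much more is known, since the coloring can be replaced by a matroid. Recall that a \emph{cocircuit} is the complement of a maximal proper flat; we refer to \cite{Oxley} for matroid terminology.

\begin{theorem}[Kalai--Meshulam \cite{KM}]\label{thm:KM}
Let $\Delta$ be $d$-Leray and let $M$ be a matroid of rank $d+1$ on $V$. If every basis of $M$ is a face of $\Delta$, then some cocircuit of $M$ is a face of $\Delta$.
\end{theorem}

In the \emph{partition matroid} of $V_1\sqcup\dots\sqcup V_{d+1}$, the bases are the sets with one element in each $V_j$, and the cocircuits are the sets $V_j$. Thus Theorem \ref{thm:McG} is the optimal fractional form of one case of Theorem \ref{thm:KM}, and Theorem \ref{thm:frac} plays the same role for uniform matroids. Theorem \ref{thm:KM} has been extended in several directions \cite{KimLew,Soberon,Rao}, but we know of no earlier fractional version for general matroids, or for representable ones, with any constant. Our aim is to supply one, with the optimal constant whenever $M$ is representable.

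\subsection{Main results}

We start with the algebraic statement behind our bounds. An \emph{arrangement of rank $r$} is a family $(x_v)_{v\in V}$ of affine functions on an $r$-dimensional affine space over $\Bbbk$ whose linear parts $\ell_v$ represent a matroid $M$ of rank $r$. It is \emph{generic} if the functions indexed by a dependent set never have a common zero. Each basis $B$ determines a \emph{vertex} $q_B$, the common zero of the $x_v$ with $v\in B$. Each cocircuit $C$ determines a direction $\xi_C$, which spans the common kernel of the $\ell_v$ with $v\notin C$. For a polynomial $s$, let $\deg_Cs$ be the degree in $t$ of $s(y+t\xi_C)$, where $y$ is a variable point, and put $\deg_C0=-\infty$.

\begin{restatable}{theorem}{Interp}\label{thm:interp}
Let $\Delta$ be $d$-Leray over an infinite field $\Bbbk$, and let $(x_v)_{v\in V}$ be a generic arrangement of rank $d+1$ over $\Bbbk$. Let $s$ be a polynomial such that $\deg_Cs<|C\setminus\sigma|$ for every cocircuit $C$ and every $\sigma\in\Delta$. If $s(q_B)=0$ for every basis $B\notin\Delta$, then $s=0$.
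\end{restatable}

Counting dimensions gives an upper bound theorem, in which the rank may exceed $d+1$.

\begin{restatable}{theorem}{Upper}\label{thm:upper}
Let $\Delta$ be $d$-Leray over $\Bbbk$, and let $M$ be a $\Bbbk$-representable matroid of rank $r\geq d+1$ on $V$. Suppose that $R\subseteq V$ satisfies $|\sigma\cap C|\leq|R\cap C|$ for every $\sigma\in\Delta$ and every cocircuit $C$. Then
\[
|\{B\text{ a basis of }M : B\in\Delta\}|\ \leq\ |\{B\text{ a basis of }M : |B\setminus R|\leq d\}|.
\]
\end{restatable}

Theorem \ref{thm:McG} is the case in which $\Bbbk=\mathbb Q$, $M$ is a partition matroid of rank $d+1$, and $|R\cap V_j|=r_j$. Partition matroids of higher rank are also treated in \cite{BGT,McGinnis}. To state the fractional consequence, let $\alpha(\Delta,M)$ be the fraction of the bases of $M$ that are faces of $\Delta$, and put
\[
\beta(\Delta,M)=\max\left\{\frac{|\sigma\cap C|}{|C|} : \sigma\in\Delta,\ C\text{ a cocircuit of }M\right\}.
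\]

\begin{restatable}[Optimal fractional Helly theorem for representable matroids]{theorem}{Helly}\label{thm:helly}
Let $\Delta$ be $d$-Leray over $\Bbbk$, and let $M$ be a $\Bbbk$-representable matroid of rank $r\geq d+1$ on $V$. Then $\alpha=\alpha(\Delta,M)$ and $\beta=\beta(\Delta,M)$ satisfy
\[
\alpha\leq\sum_{j=0}^d\binom rj(1-\beta)^j\beta^{r-j}.
\]
In particular, if $r=d+1$, then $\beta\geq1-(1-\alpha)^{1/(d+1)}$.
\end{restatable}

Both bounds are sharp. Proposition \ref{prop:tight} shows that the bound in Theorem \ref{thm:upper} is attained whenever $R$ meets every parallel class. It also shows that the bound in Theorem \ref{thm:helly} is attained, for each rational $\beta\in(0,1]$, on a parallel extension of any given loopless matroid.

For convex sets, Theorem \ref{thm:helly} applies to matroids representable over any field. For example, assign a convex set in $\mathbb R^d$ to each edge of a connected multigraph on $d+2$ vertices, and suppose that for an $\alpha$ fraction of the spanning trees the assigned sets have a common point. Then there is a minimal edge cut in which a $1-(1-\alpha)^{1/(d+1)}$ fraction of the sets have a common point.

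We expect that Theorem \ref{thm:helly} holds without representability, but we have not been able to prove this. In rank $d+1$ we can prove it up to factors depending only on $d$.

\begin{restatable}{theorem}{General}\label{thm:general}
Let $\Delta$ be $d$-Leray over some field, and let $M$ be any matroid of rank $d+1$ on $V$. Then $\alpha=\alpha(\Delta,M)$ and $\beta=\beta(\Delta,M)$ satisfy
\[
\beta\geq\frac{\alpha}{(d+1)\,(d+1)!}\qquad\text{and}\qquad \beta\geq1-\bigl(c_d(1-\alpha)\bigr)^{1/(d+1)},
\]
where $c_d=2^{2d+1}\,3^{d(d+1)}\,d!\,(d+1)!$.
\end{restatable}

The case $\alpha=1$ is Theorem \ref{thm:KM}. By Proposition \ref{prop:tight}, neither the linear dependence on $\alpha$ nor the exponent $1/(d+1)$ can be improved.

Our proofs use neither shifting nor initial ideals, and we do not address the regularity bounds of \cite{McGinnis} or its exact bounds for faces with repeated colors. Counting non-faces by showing that they impose enough conditions on a vector space is a familiar strategy for collapsible complexes \cite{Kalai,BGT,CCKK}, and polynomials of bounded degree were used in this way for bootstrap percolation in \cite{HHQ}. Those arguments follow a sequence of collapses or infections. A Leray complex need not have such a sequence, and we replace it by a cochain identity, Lemma \ref{lem:diagonal}. Our polynomial spaces come from zonotopal algebra \cite{DR,HR}. The random cones in the proof of Theorem \ref{thm:general} are modeled on those used for coboundary expansion in \cite{Gromov,LMM}.

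\section{The cubical complex and preliminary results}

From now on $n=d+1$. We write $F+v$ and $F-v$ for $F\cup\{v\}$ and $F\setminus\{v\}$. Fix a linear order on $V$, and for $v\in F$ put $\sgn(v,F)=(-1)^{|\{w\in F:\,w<v\}|}$. The simplicial boundary is $\partial F=\sum_{v\in F}\sgn(v,F)(F-v)$.

A \emph{$j$-cell} is a pair $(\rho,T)$ of disjoint sets with $\rho\cup T\in\Delta$ and $|T|=j$. It stands for the face of $[0,1]^V$ whose coordinates are $1$ on $\rho$, free on $T$, and $0$ elsewhere. These faces form the standard cubical subdivision of the cone over $\Delta$; see \cite{BP}. Let $Q_j$ be the $\Bbbk$-vector space with the $j$-cells as a basis. The cubical boundary is
\[
D(\rho,T)=\sum_{v\in T}\sgn(v,T)\bigl((\rho+v,T-v)-(\rho,T-v)\bigr),
\]
and the $2j$ cells on the right are the \emph{facets} of $(\rho,T)$. For $F\subseteq V$, the cells with $\rho\cap F\neq\emptyset$ span a subcomplex of $Q$. Let $Q^F$ be the quotient by this subcomplex, and define
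\[
E^{p,j}=\bigoplus_{F\in\Delta,\ |F|=p}Q^F_j .
\]
We write $a(F)$ for the components of $a\in E^{p,j}$. The map $D:E^{p,j}\to E^{p,j-1}$ acts on each component, and $\delta:E^{p,j}\to E^{p+1,j}$ is given by
\[
(\delta a)(F)=\sum_{v\in F}\sgn(v,F)\,a(F-v)\in Q_j^F.
\]
Then $D^2=0$, $\delta^2=0$ and $D\delta=\delta D$.

Define $\theta_p\in E^{p,p}$ by $\theta_p(F)=(\emptyset,F)$. For $v\in F$, the cell $(\{v\},F-v)$ is zero in $Q^F$. Therefore
\begin{equation}\label{eq:theta}
D\theta_{p+1}=-\delta\theta_p\qquad(p\geq0).
\end{equation}
The Leray hypothesis enters our proofs through the next lemma.

\begin{lemma}\label{lem:diagonal}
If $\Delta$ is $d$-Leray over $\Bbbk$, then $\theta_n=\delta a-Db$ for some $a\in E^{n-1,n}$ and $b\in E^{n,n+1}$.
\end{lemma}

\begin{proof}
The complex $(E^{\bullet,j},\delta)$ has one direct summand for each $j$-cell $(\rho,T)$. This summand is the augmented cochain complex of $\Delta[V\setminus\rho]$, with faces indexed by size. Its cohomology at position $p$ is $\tilde H^{p-1}(\Delta[V\setminus\rho];\Bbbk)$. Hence $\delta$ is exact at $E^{p,j}$ for all $p\geq n$.

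By descending induction on $p\geq n$, we find $a_p\in E^{p-1,p}$ with $\theta_p=\delta a_p-Da_{p+1}$. For $p>|V|$, take $a_p=0$. If the identity holds for $p+1$, then \eqref{eq:theta} gives
\[
\delta\theta_p=-D\theta_{p+1}=-D\delta a_{p+1}=-\delta Da_{p+1}.
\]
So $\delta(\theta_p+Da_{p+1})=0$, and exactness provides $a_p$. Finally, take $a=a_n$ and $b=a_{n+1}$.
\end{proof}

For Theorem \ref{thm:general} we need the following consequence. It is a chain-level form of the kind of obstruction used in \cite{KM,Soberon}.

\begin{lemma}\label{lem:nomap}
Let $\Delta$ be $d$-Leray over $\Bbbk$. There are no linear maps $\varphi:Q_j\to C_j(\Delta;\Bbbk)$, $0\leq j\leq d$, such that $\varphi$ sends each $0$-cell to a vertex, $\partial\varphi=\varphi D$ on $Q_1,\dots,Q_d$, and each $\varphi(\rho,T)$ is supported on $\Delta[V\setminus\rho]$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists, and write $\langle z,F\rangle$ for the coefficient of $F$ in a chain $z$. For $1\leq p\leq n$, define $\Phi_p:E^{p,p-1}\to\Bbbk$ by
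\[
\Phi_p(e)=\sum_{F\in\Delta,\ |F|=p}\langle\varphi(e(F)),F\rangle .
\]
This is well defined, because $F$ does not occur in $\varphi(\rho,T)$ when $\rho\cap F\neq\emptyset$. For $2\leq p\leq n$ and $e\in E^{p-1,p-1}$, lift each $e(I)$ to $Q_{p-1}$. Then
\[
\Phi_p(\delta e)=\sum_{I\in\Delta,\ |I|=p-1}\langle\partial\varphi(e(I)),I\rangle=\Phi_{p-1}(De).
\]
With \eqref{eq:theta}, this gives $\Phi_p(D\theta_p)=-\Phi_{p-1}(D\theta_{p-1})$. Also $\Phi_1(D\theta_1)=-\Phi_1(\delta\theta_0)=-1$, since $\varphi(\emptyset,\emptyset)$ is a vertex. Thus $\Phi_n(D\theta_n)=(-1)^n$. But Lemma \ref{lem:diagonal} gives $\Phi_n(D\theta_n)=\Phi_n(\delta Da)=\Phi_{n-1}(D^2a)=0$.
\end{proof}

\subsection{Generic arrangements and zonotopal spaces}

Assume that $\Bbbk$ is infinite. Every representation $(\ell_v)$ of a matroid then extends to a generic arrangement $x_v=\ell_v-c_v$. Indeed, it suffices to have $\sum\gamma_vc_v\neq0$ for the relation $\sum\gamma_v\ell_v=0$ of each circuit. Loops are allowed, and they correspond to nonzero constant functions.

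Fix a generic arrangement of rank $r$ with matroid $M$. Write $x^A=\prod_{v\in A}x_v$, and put $p_B=x^{V\setminus B}$ for each basis $B$. By genericity, $x_v(q_B)=0$ exactly when $v\in B$. Hence $p_B(q_{B'})\neq0$ exactly when $B=B'$. The function $\deg_C$ is additive on products, and $\deg_Cx^A=|A\cap C|$. Define
\[
\mathcal P=\{s : \deg_Cs<|C|\text{ for every cocircuit }C\}.
\]
This is the central zonotopal space, and it depends only on the linear parts $\ell_v$. The next lemma is known \cite{DR,HR}; we give a proof that works in every characteristic.

\begin{lemma}\label{lem:lagrange}
The polynomials $p_B$ form a basis of $\mathcal P$, and every $s\in\mathcal P$ satisfies
\[
s=\sum_B\frac{s(q_B)}{p_B(q_B)}\,p_B .
\]
\end{lemma}

\begin{proof}
Every basis meets every cocircuit, so $p_B\in\mathcal P$. It remains to show that an $s\in\mathcal P$ vanishing at all vertices is zero. This is clear if $r=0$. Otherwise we use induction on $|V|$, and choose a non-loop $v$.

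On the hyperplane $x_v=0$, the other functions form a generic arrangement with matroid $M/v$. Its cocircuits are those of $M$ that avoid $v$, with the same directions. By induction $s$ vanishes on this hyperplane, so $s=x_vs_1$. If $v$ is a coloop, then $\{v\}$ is a cocircuit, and $\deg_{\{v\}}s<1$ forces $s_1=0$. Otherwise every cocircuit of $M\setminus v$ is $C-v$ for a cocircuit $C$ of $M$ with the same direction, and $\deg_Cs_1<|C-v|$. Since $s_1(q_B)=0$ whenever $v\notin B$, induction gives $s_1=0$.
\end{proof}

Fix coordinates, and for an $r$-set $T$ let $[T]$ be the determinant of $(\ell_v)_{v\in T}$, listed in increasing order. Thus $[T]\neq0$ exactly when $T$ is a basis. The following is the residue theorem on a line of the arrangement.

\begin{lemma}\label{lem:residue}
Let $I$ be an independent set of size $r-1$, and let $C=V\setminus\cl(I)$. If $h$ is a polynomial with $\deg_Ch\leq|C|-2$, then
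\[
\sum_{v\in C}\sgn(v,I+v)\,\frac{h(q_{I+v})}{[I+v]\,p_{I+v}(q_{I+v})}=0 .
\]
\end{lemma}

\begin{proof}
Scale $\xi_C$ so that $\ell(\xi_C)=\det(\ell,(\ell_w)_{w\in I})$ for every linear form $\ell$. Then $\ell_v(\xi_C)=\sgn(v,I+v)[I+v]$ for $v\in C$. Parametrize the line $\{x_w=0:w\in I\}$ as $q(t)=q(0)+t\xi_C$. By genericity, $x^{\cl(I)\setminus I}$ is a nonzero constant $\kappa$ on this line, and the points $q_{I+v}=q(t_v)$, $v\in C$, are distinct. The polynomial $g(t)=x^C(q(t))$ has degree $|C|$ and simple roots $t_v$, and
\[
\kappa\,g'(t_v)=\sgn(v,I+v)\,[I+v]\,p_{I+v}(q_{I+v}).
\]
So the sum in the statement equals $\kappa^{-1}\sum_vh(q(t_v))/g'(t_v)$. This is zero, as we see by comparing coefficients of $t^{|C|-1}$ in Lagrange's formula
\[
h(q(t))=\sum_{v\in C}\frac{h(q(t_v))}{g'(t_v)}\cdot\frac{g(t)}{t-t_v}.\qedhere
\]
\end{proof}

\subsection{Duplicating vertices}

Given a map of finite sets $\pi:\tilde V\to V$, put $\pi^*\Delta=\{\sigma\subseteq\tilde V:\pi(\sigma)\in\Delta\}$. We use the following standard fact.

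\begin{lemma}\label{lem:pullback}
If $\Delta$ is $d$-Leray over $\Bbbk$, then so is $\pi^*\Delta$.
\end{lemma}

\begin{proof}
Let $W\subseteq\tilde V$, and choose a section $\iota:\pi(W)\to W$ of $\pi$. Then $\pi\iota$ is the identity of $\Delta[\pi(W)]$, and $\iota\pi$ is contiguous to the identity of $(\pi^*\Delta)[W]$. So these two complexes are homotopy equivalent.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:interp}}

We construct a linear functional on $E^{n,n}$ that vanishes on the images of $\delta$ and $D$ and sends $\theta_n$ to a value of $s$.

\Interp*

\begin{proof}
Taking $\sigma=\emptyset$ shows that $s\in\mathcal P$. Since $\Bbbk$ is infinite, it suffices to prove $s(o)=0$ for each point $o$ at which no $x_v$ vanishes. Make $o$ the origin and rescale the functions so that $x_v=1+\ell_v$. This does not affect the hypotheses.

For a point $q$, define a linear map $\psi_q:Q_n\to\Bbbk$ by $\psi_q(\rho,T)=x^\rho(q)\,[T]$. For an $(n+1)$-cell we have
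\begin{equation}\label{eq:cramer}
\psi_q(D(\rho,T))=x^\rho(q)\sum_{v\in T}\sgn(v,T)\,\ell_v(q)\,[T-v]=0,
\end{equation}
because the sum is the expansion of a determinant whose first column is a linear combination of the others. If $B$ is a basis, then $\psi_{q_B}$ vanishes on the cells with $\rho\cap B\neq\emptyset$, so it is defined on $Q_n^B$. We can therefore define $\Psi:E^{n,n}\to\Bbbk$ by
\[
\Psi(e)=\sum_{B\in\Delta,\ B\text{ a basis}}\frac{s(q_B)}{[B]\,p_B(q_B)}\,\psi_{q_B}(e(B)).
\]
By \eqref{eq:cramer}, $\Psi(Db)=0$ for all $b\in E^{n,n+1}$. Since $s(q_B)=0$ for $B\notin\Delta$, and $p_B(o)=1$ for all $B$, Lemma \ref{lem:lagrange} gives
\[
\Psi(\theta_n)=\sum_{B\text{ a basis}}\frac{s(q_B)}{p_B(q_B)}=s(o).
\]

We claim that $\Psi(\delta a)=0$ for all $a\in E^{n-1,n}$. By linearity, we may assume that $a$ has one nonzero component $a(I)$, and that this component is a cell $(\rho,T)$. The claim is clear if $I$ is dependent or $[T]=0$. Otherwise, put $C=V\setminus\cl(I)$. Then
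\[
\Psi(\delta a)=[T]\sum_{v\in C}\sgn(v,I+v)\,\frac{(s\,x^\rho)(q_{I+v})}{[I+v]\,p_{I+v}(q_{I+v})},
\]
where the terms with $I+v\notin\Delta$ may be included because they are zero. The basis $T$ meets $C$. Applying the degree hypothesis to the face $\rho\cup T$, we obtain
\begin{equation}\label{eq:degree}
\deg_Cs+|\rho\cap C|\leq|C|-2 .
\end{equation}
So Lemma \ref{lem:residue}, with $h=s\,x^\rho$, proves the claim.

By Lemma \ref{lem:diagonal}, $s(o)=\Psi(\theta_n)=\Psi(\delta a)-\Psi(Db)=0$.
\end{proof}

\begin{remark}
The degree hypothesis was used only to obtain $s\in\mathcal P$ and \eqref{eq:degree}. Suppose that $M$ is uniform and that every face has at most $m$ elements, where $d\leq m<|V|$. Then $|C|=|V|-d$ and $|\rho|\leq m-d-1$, so both conditions hold for all $s$ of total degree less than $|V|-m$. Hence at least $\binom{|V|-m+d}{d+1}$ of the $(d+1)$-sets are non-faces. This recovers the exact bound behind Theorem \ref{thm:frac}.
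\end{remark}

\subsection{Proofs of Theorems \ref{thm:upper} and \ref{thm:helly}}

To pass from rank $d+1$ to higher rank, we restrict to a flat of a second arrangement parallel to the first.

\Upper*

\begin{proof}
After a field extension, we may assume that $\Bbbk$ is infinite. Choose two arrangements $(x_v)$ and $(x'_v)$ with the same linear parts, representing $M$, such that all $2|V|$ functions together form a generic arrangement. Write $p'_B$ and $q'_B$ for the polynomials and vertices of the second one. Both arrangements have the same space $\mathcal P$.

Let $\mathcal J\subseteq\mathcal P$ be the span of the $p_B$ with $B\in\Delta$. Its dimension is the left side of the desired inequality. So it suffices to show that if $s\in\mathcal J$ vanishes at every $q'_B$ with $|B\setminus R|\leq d$, then $s=0$.

Suppose that such an $s$ is nonzero. By Lemma \ref{lem:lagrange},
\[
s=\sum_{B\in\mathcal S}\gamma_B\,p'_B,
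\]
where $\mathcal S$ is a nonempty set of bases, and $\gamma_B\neq0$ and $|B\setminus R|\geq n$ for all $B\in\mathcal S$. Choose $B_0\in\mathcal S$ with $|B_0\cap R|$ maximal, and obtain $I$ from $B_0$ by deleting $n$ elements outside $R$. Let $L$ be the $n$-dimensional affine space $\{x'_v=0:v\in I\}$.

The polynomial $p'_B$ vanishes on $L$ unless $I\subseteq B$. If $I\subseteq B\in\mathcal S$, then $B\cap R=I\cap R$ by maximality. Hence, on $L$,
\[
s=(x')^{R\setminus I}\,s_1,\qquad\text{where}\quad s_1=\sum_{B\in\mathcal S,\ I\subseteq B}\gamma_B\,(x')^{V\setminus(R\cup B)}\Big|_L.
\]
Since $q'_{B_0}\in L$ and $s(q'_{B_0})\neq0$, we have $s_1\neq0$.

The restrictions of the functions $x_v$, $v\in V$, to $L$ form a generic arrangement of rank $n$. Its matroid $M'$ is $M/I$ with the elements of $I$ added as loops. We check the hypotheses of Theorem \ref{thm:interp} for this arrangement and $s_1$.

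A cocircuit $C$ of $M'$ is a cocircuit of $M$ disjoint from $I$. Each basis $B$ occurring in $s_1$ meets $C$. It does so outside $I$, and hence outside $R$. Therefore $\deg_Cs_1<|C\setminus R|\leq|C\setminus\sigma|$ for every $\sigma\in\Delta$.

Now let $F\notin\Delta$ be a basis of $M'$, with vertex $q\in L$. No face $B$ contains $F$, so $p_B(q)=0$ for every basis $B\in\Delta$ of $M$. Thus $s(q)=0$. The point $q$ is the common zero of the $r$ functions $x'_v$ $(v\in I)$ and $x_v$ $(v\in F)$, so by genericity no $x'_v$ with $v\notin I$ vanishes there. Hence $s_1(q)=0$.

Theorem \ref{thm:interp} now gives $s_1=0$, a contradiction.
\end{proof}

\Helly*

\begin{proof}
The number $\beta$ is rational, so we can choose a positive integer $m$ with $\beta m\in\mathbb Z$. Let $\pi:V\times\{1,\dots,m\}\to V$ be the projection, and let $\tilde M$ be obtained from $M$ by replacing each $v$ with the $m$ parallel copies $\pi^{-1}(v)$. This matroid is $\Bbbk$-representable, and its cocircuits are the sets $\pi^{-1}(C)$ for cocircuits $C$ of $M$. By Lemma \ref{lem:pullback}, Theorem \ref{thm:upper} applies to $\pi^*\Delta$, $\tilde M$ and $R=V\times\{1,\dots,\beta m\}$.

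Each basis of $M$ has $m^r$ lifts, and these are faces exactly when the basis is a face. A fraction $\binom rj(1-\beta)^j\beta^{r-j}$ of the lifts have exactly $j$ elements outside $R$. This proves the inequality. For $r=d+1$, it reads $\alpha\leq1-(1-\beta)^{d+1}$.
\end{proof}

We next prove sharpness. An \emph{elementary $d$-collapse} removes all faces containing a given face of size at most $d$ that lies in a unique maximal face. A complex is \emph{$d$-collapsible} if such steps can remove all of its faces, and it is then $d$-Leray over every field \cite{Wegner}. The construction below is a variant of the extremal colorful examples in \cite{Kim,McGinnis}, with parallel classes as colors.

\begin{proposition}\label{prop:tight}
Let $M$ be a loopless matroid of rank $r\geq d+1$ on $V$, and let $R\subseteq V$ meet every parallel class. There is a $d$-collapsible complex $\Delta$ such that $|\sigma\cap C|\leq|R\cap C|$ for all faces $\sigma$ and cocircuits $C$, and such that a basis $B$ is a face exactly when $|B\setminus R|\leq d$.
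\end{proposition}

\begin{proof}
In each parallel class $P$ choose $v_P\in P\cap R$, and put $P^+=(P\setminus R)+v_P$. Define
\[
\Delta=\{\sigma\subseteq V : |\sigma\setminus R|\leq d\text{ and }|\sigma\cap P^+|\leq1\text{ for every }P\}.
\]
Every face satisfies $|\sigma\cap P|\leq|R\cap P|$, and every cocircuit is a union of parallel classes. A basis has at most one element in each class. These facts give the two stated properties.

List the faces $\tau\subseteq V\setminus R$ in order of nonincreasing size, and at each step remove the remaining faces that contain $\tau$. When $\tau$ is reached, these are the faces $\sigma$ with $\sigma\setminus R=\tau$. Their unique maximal member is $\tau\cup(R\setminus\{v_P:P\cap\tau\neq\emptyset\})$. Since $|\tau|\leq d$, each step is an elementary $d$-collapse, and no face survives the last one.
\end{proof}

Given a rational $\beta\in(0,1]$, apply Proposition \ref{prop:tight} to the pair $\tilde M$, $R$ from the proof of Theorem \ref{thm:helly}. The resulting complex attains equality in that theorem.

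\subsection{Proof of Theorem \ref{thm:general}}

We begin with two elementary lemmas on matroids. For an independent set $J$, let $N(J)$ be the number of bases containing $J$.

\begin{lemma}\label{lem:flats}
If $\sigma\in\Delta$ and $F$ is a proper flat, then $|\sigma\setminus F|\leq\beta(\Delta,M)\,|V\setminus F|$.
\end{lemma}

\begin{proof}
We use induction on the corank of $F$. In corank $1$, this is the definition of $\beta$. Otherwise $F$ is covered by flats $F_1,\dots,F_m$ with $m\geq2$, and the sets $F_i\setminus F$ partition $V\setminus F$. The sum of the inequalities for the $F_i$ is $m-1$ times the inequality for $F$.
\end{proof}

\begin{lemma}\label{lem:exchange}
If $J$ is an independent subset of a flat $F$ and $v\notin F$, then $N(J)\leq|V\setminus F|\,N(J+v)$.
\end{lemma}

\begin{proof}
For each basis $B\supseteq J$, there is $w\in B\setminus F$ such that $B-w+v$ is a basis. Indeed, if $v\in B$, take $w=v$. Otherwise the circuit in $B+v$ has a second element outside $F$, since $F$ is a flat. The map $B\mapsto(B-w+v,\,w)$ is injective, and $B-w+v$ contains $J+v$.
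\end{proof}

\General*

\begin{proof}
For the first bound, choose for $1\leq i\leq n$ a flat $F_i$ of rank $i-1$ with $k_i=|V\setminus F_i|$ minimal. Choosing an ordered basis one element at a time shows that $k_1\cdots k_n\leq n!\,N(\emptyset)$. Each basis has at least $n-i+1$ elements outside $F_i$. So it can be ordered as $(v_1,\dots,v_n)$ with $v_i\notin F_i$, by choosing $v_n,v_{n-1},\dots$ in turn.

Let $\pi$ be the natural map from the disjoint union of the sets $V\setminus F_i$ to $V$. Apply Theorem \ref{thm:helly} to $\pi^*\Delta$ and the partition matroid of this union, using Lemmas \ref{lem:pullback} and \ref{lem:flats}. We obtain
\[
\alpha N(\emptyset)\leq(1-(1-\beta)^n)\,k_1\cdots k_n\leq n\beta\,n!\,N(\emptyset),
\]
which is the first bound.

For the second bound, put $\varepsilon=1-\beta$ and suppose for a contradiction that $c_d(1-\alpha)<\varepsilon^n$. We will construct a map forbidden by Lemma \ref{lem:nomap}.

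\smallskip
\emph{Step 1: random greedy bases.} For an independent set $J$, let $\nu(J)$ be the number of bases that contain $J$ and are not faces. Put
\[
\omega(J)=\varepsilon^{|J|}\,(n-|J|)!\,\frac{\nu(J)}{N(J)},\qquad \Omega(I)=\sum_{J\subseteq I}\omega(J).
\]
Then $\omega(\emptyset)=n!\,(1-\alpha)$, and $\Omega(B)\geq\varepsilon^n$ for every basis $B\notin\Delta$.

Let $\rho\in\Delta$ and $U=V\setminus\rho$. By Lemma \ref{lem:flats}, $|U\setminus F|\geq\varepsilon|V\setminus F|>0$ for every proper flat $F$; in particular, $U$ spans $M$. If $J\subseteq F$ is independent, then $\sum_{v\notin F}\nu(J+v)\leq(n-|J|)\,\nu(J)$. Combining these facts with Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:average}
\frac1{|U\setminus F|}\sum_{v\in U\setminus F}\omega(J+v)\leq\omega(J).
\end{equation}

Given a linear order $\prec$ on $U$ and an independent set $I\subseteq U$, define
\[
A(I)=\{a\in U : a\notin\cl(I\cup\{u\in U:u\prec a\})\},\qquad G(I)=I\cup A(I).
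\]
Thus $G(I)$ is the greedy extension of $I$ to a basis, and
\begin{equation}\label{eq:antitone}
A(I)\subseteq A(J)\quad\text{whenever }J\subseteq I.
\end{equation}
Choose $\prec$ uniformly at random, and write $A(I)=\{a_1\prec\dots\prec a_{n-|I|}\}$. Given $a_1,\dots,a_{t-1}$, the element $a_t$ is uniform on $U\setminus\cl(I\cup\{a_1,\dots,a_{t-1}\})$, since the conditioning event is invariant under permutations of that set. Repeated use of \eqref{eq:average} shows that
\[
\mathbb E\,\omega(J\cup\{a_t:t\in S\})\leq\omega(J)
\]
for all $J\subseteq I$ and $S\subseteq\{1,\dots,n-|I|\}$. Hence $\mathbb E\,\Omega(G(I))\leq2^{n-|I|}\,\Omega(I)$. In particular, for every basis $B\subseteq U$,
\begin{equation}\label{eq:growth}
\mathbb E\,\Omega(G(\emptyset))\leq2^n\omega(\emptyset),\qquad
\mathbb E\sum_{I\subseteq B}\Omega(G(I))\leq\sum_{J\subseteq B}3^{n-|J|}\omega(J)\leq3^n\,\Omega(B).
\end{equation}

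\smallskip
\emph{Step 2: assigning bases to cells.} By induction on $j\leq d$, we assign to each $j$-cell $c=(\rho,T)$ an order on $V\setminus\rho$, with greedy maps $A_c$ and $G_c$, and a set $\mathcal B_c$ of bases contained in $V\setminus\rho$. If $j=0$, put $\mathcal B_c=\{G_c(\emptyset)\}$. If $j\geq1$, put
\[
\mathcal B_c=\{G_c(I) : I\subseteq B\in\mathcal B_{c'}\text{ for some facet }c'\text{ of }c\}.
\]
This makes sense because the first entry of every facet $c'$ contains $\rho$. A $j$-cell has $2j$ facets, so by \eqref{eq:growth} the orders can be chosen such that
\[
\sum_{B\in\mathcal B_c}\Omega(B)\leq2^{n+j}\,3^{nj}\,j!\;\omega(\emptyset)\leq c_d(1-\alpha)<\varepsilon^n .
\]
Therefore every member of $\mathcal B_c$ is a face, and the complex $\Gamma_c$ generated by $\mathcal B_c$ lies in $\Delta[V\setminus\rho]$.

\smallskip
\emph{Step 3: the chain map.} We define $\varphi(c)\in C_j(\Gamma_c)$ by induction on $j\leq d$. For a $0$-cell, take any vertex of $\Gamma_c$. Now let $j\geq1$, and let $\Gamma'$ be the union of the $\Gamma_{c'}$ over the facets $c'$ of $c$. Then $z=\varphi(Dc)$ is a reduced $(j-1)$-cycle of $\Gamma'$.

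For $I\in\Gamma'$ with $|I|\leq d$, let $\Sigma_I\subseteq\Gamma_c$ be generated by the bases $G_c(J)$ with $J\subseteq I$. This complex contains $I$ and increases with $I$. The set $A_c(I)$ is nonempty, and by \eqref{eq:antitone} it lies in every maximal face of $\Sigma_I$. So $\Sigma_I$ is a cone. Working in augmented chain complexes, we can therefore choose, by induction on $|I|$, chains $h(I)\in C_{|I|}(\Sigma_I)$ with
\[
\partial h(I)=I-h(\partial I);
\]
the right side is a cycle of $\Sigma_I$ by the induction hypothesis. Put $\varphi(c)=h(z)$. Then $\partial\varphi(c)=z=\varphi(Dc)$.

The map $\varphi$ contradicts Lemma \ref{lem:nomap}. Hence $\varepsilon^n\leq c_d(1-\alpha)$, which is the second bound.
\end{proof}

\end{document}
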